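\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url,enumerate}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Swan}{\mathsf{Swan}}
\newcommand{\meo}{\mathrm{meo}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\overline{\mathbb Q_\ell}}
\newcommand{\Fl}{\overline{\mathbb F_\ell}}
\newcommand{\g}{\mathfrak g}
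\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\lsp}{\mathfrak{sp}}
\newcommand{\lso}{\mathfrak{so}}
\newcommand{\ZB}{\mathbf Z}
\newcommand{\CS}{\mathrm{(\mathbf S)}}
\newcommand{\CSP}{\mathrm{(\mathbf{S+})}}

\begin{document}

\title{Monodromy groups of local systems of small conductor on $\G_m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz and Tiep established condition $\CSP$ for most Kloosterman and hypergeometric sheaves. These sheaves have Euler characteristic $-1$ on $\G_m$. We treat every primitive sheaf of Euler characteristic $-s$ on $\G_m$, in every positive characteristic. If its rank exceeds $(2s+1)^2$, then it is neither tensor decomposable nor, with one exception, tensor induced. With four more exceptions, its monodromy is projectively finite or of type $\SL$, $\Sp$ or $\SO$. The bound is optimal for every $s$, and all five exceptions occur. We also determine the possible finite groups in rank greater than $Cs^5$, and the exponent $5$ is optimal.
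\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By the work of Raynaud \cite{Ray} and Harbater \cite{Har} on Abhyankar's conjecture, $\G_m/\overline{\F_p}$ carries local systems with a vast range of monodromy groups. To restrict the group, one has to bound the ramification. A natural measure of the ramification of a local system $V$ on a dense open set $j:U\subset\G_m$ is its \emph{conductor} $s=-\chi(\G_m,j_\star V)$. The irreducible $\Ql$-local systems with $s=1$ are exactly the Kloosterman and hypergeometric sheaves \cite[8.5.3]{ESDE}.

Katz and Tiep \cite[Theorems 1.7, 1.9, 1.11, 1.12]{KT1} proved that a primitive wild hypergeometric sheaf satisfies condition $\CSP$, outside a few small ranks, when its wild part is large enough. They went on to list the finite groups that can occur under $\CSP$. They later removed the hypothesis on the wild part in ranks other than $4,8,9$ \cite[Theorem 5.2.9]{KT2}, and settled those three ranks in \cite{KT3}. Lee \cite{Lee1}, \cite{Lee2} classified the sheaves belonging to two families of finite groups. The infinite monodromy groups were found by Beukers and Heckman \cite{BeH} in the tame setting, and by Katz \cite{ESDE} for $p$ large compared with the rank. The result \cite[Theorem 6.2.14]{KT2} covers small $p$, with a longer list of possibilities when $p=2,3$. All of this work concerns $s=1$. In the wild case it depends on the very special shape of the local monodromy.

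Here we allow any $s$ and assume nothing about the local monodromy. The sheaf may be wild at both $0$ and $\infty$, and it may have singularities inside $\G_m$. Let $V$ be primitive of rank
$$D>(2s+1)^2.$$
Theorem \ref{main-S} shows that $V$ satisfies $\CS$, and so $\CSP$ if $\det V$ has finite order, unless $(p,s,D)=(2,2,32)$. For $s=1$ the bound is the known optimal range $D\geq10$. The theorem also holds with $\Fl$-coefficients for every $\ell\neq p$; for Kloosterman sheaves and large $\ell$, compare \cite{PG}. Theorem \ref{main-inf} shows that the monodromy group of $V$ is projectively finite or classical, with five exceptions. None of them has $s=1$. So for hypergeometric sheaves of rank at least $10$, characteristics $2$ and $3$ contribute no additional infinite groups. Neither theorem uses the classification of finite simple groups. Theorem \ref{main-fin}, which does, shows that the generic families of finite groups in \cite{KT1} remain the only ones when $D>Cs^5$. Theorem \ref{main-sharp} shows that these results are sharp.

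The proofs compare fixed spaces one ramification group at a time, and then integrate. The Euler--Poincar\'e formula gives lower bounds for the conductor of an endomorphism sheaf or of the adjoint representation. A Cauchy--Schwarz inequality of Bushnell--Henniart type \cite{BH1}, \cite{Lap} and two estimates using the Casimir operator carry these bounds over to $V$. The idea of passing to the endomorphisms of a tensor factor is due to \v{S}uch \cite{Such}, and is also used in \cite{KT1}.

\section{The $\CSP$ setting for arbitrary conductor}

\subsection*{1A. Conductors, and conditions $\CS$ and $\CSP$}
Fix primes $\ell\neq p$, and let $\Lambda$ be $\Ql$ or $\Fl$. A \emph{local system} is a lisse $\Lambda$-sheaf $V$ on a dense open set $j:U\subset\G_m/\overline{\F_p}$, viewed as a representation of $\pi=\pi_1(U)$. Its monodromy group $G=G_{\rm geom}$ is the Zariski closure of the image of $\pi$. We write $I(x)$, $P(x)$ and $I(x)^u$ for the inertia, wild inertia and upper ramification groups at $x$. The \emph{conductor} of $V$ is the integer
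$$c(V):=-\chi(\G_m,j_\star V)=\sum_{x\in\PP^1}\Swan_x(V)+\sum_{x\in\G_m}\codim V^{I(x)}.$$
If $V$ is lisse on $\G_m$ and tame at $0$, this is just $\Swan_\infty(V)$.

We call $V$ \emph{tensor decomposable} if $G\leq\GL(A)\otimes\GL(B)$ for some factorization $V=A\otimes B$ with $\dim A,\dim B\geq2$. We call it \emph{tensor induced} if $G\leq(\bigotimes_{i=1}^n\GL(A_i))\rtimes\mathsf S_n$ for some factorization into $n\geq2$ spaces of the same dimension $a\geq2$. Following \cite{GT} and \cite{KT1}, $V$ satisfies $\CS$ if it is irreducible, primitive, and of neither of these two kinds. It satisfies $\CSP$ if moreover $\det V$ has finite order. For us, primitive includes irreducible.

Little is lost by assuming primitivity. The next statement extends the alternative between Kummer and Belyi induction for hypergeometric sheaves.

\begin{prop}
Let $V$ be irreducible of conductor $s$. Either $V=[n]_\star V'$ with $p\nmid n$ and $V'$ primitive of conductor $s$, or $V$ is induced from a representation of dimension at most $s$.
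\end{prop}

\begin{proof}
Write $V=f_\star V'$, with $f:X\to\G_m$ finite and separable, $X$ smooth and connected, and $V'$ primitive. Then $s=-\chi(X,j_\star V')\geq-\chi(X)\dim V'$. Either $\chi(X)\leq-1$, or $X\cong\G_m$ and $f$ is a Kummer covering.
\end{proof}

\subsection*{1B. Statements of the theorems}

\begin{thm}\label{main-S}
Let $V$ be an irreducible local system over $\Ql$ or $\Fl$, of rank $D$ and conductor $s$.
\begin{enumerate}[\rm(i)]
\item If $V$ is tensor decomposable, then $D\leq(s+1)^2$.
\item If $V$ is tensor induced, then $D\leq(2s+1)^2$ or $(p,s,D)=(2,2,32)$.
\end{enumerate}
In particular, suppose that $V$ is primitive, $D>(2s+1)^2$ and $(p,s,D)\neq(2,2,32)$. Then $V$ satisfies $\CS$, and it satisfies $\CSP$ if $\det V$ has finite order.
\end{thm}

\begin{thm}\label{main-inf}
Let $V$ be a primitive $\Ql$-local system of conductor $s$ and rank $D>(2s+1)^2$. Then one of the following holds.
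\begin{enumerate}[\rm(i)]
\item $G$ is finite modulo scalars.
\item $[G^\circ,G^\circ]$ is $\SL_D$, $\Sp_D$ or $\SO_D$.
\item The triple formed by $s$, $D$ and the type of $[G^\circ,G^\circ]$ is one of
$$(2,26,F_4),\quad(2,27,E_6),\quad(2,28,D_4),\quad(3,56,E_7),\quad(2,32,A_1^5),$$
and in the last case $p=2$.
\end{enumerate}
\end{thm}

\begin{cor}
In any characteristic, a primitive Kloosterman or hypergeometric $\Ql$-sheaf of rank $D\geq10$, defined over a finite field, has $G^\circ$ equal to $1$, $\SL_D$, $\Sp_D$ or $\SO_D$.
\end{cor}

\begin{thm}\label{main-fin}
There is an absolute constant $C$ with the following property. Let $V$ be a primitive $\Ql$-local system of conductor $s\geq1$ and rank $D>Cs^5$, with $G$ finite. Then one of the following holds, where $q$ is a power of $p$.
\begin{enumerate}[\rm(i)]
\item $G^{(\infty)}=\mathsf A_{D+1}$, acting by the deleted permutation module.
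\item $G^{(\infty)}$ is the image of $\SL_2(q)$ in an irreducible representation, or the image of $\SL_n(q)$, $\mathrm{SU}_n(q)$ or $\Sp_{2n}(q)$ (the last with $q$ odd) in an irreducible Weil representation.
\item $G$ is an extraspecial normalizer in the sense of \cite[Lemma 1.1]{KT1}, and $D$ is a power of $p$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main-sharp}
Let $\Lambda=\Ql$.
\begin{enumerate}[\rm(i)]
\item For every odd $p$ and every $s\geq1$, the bounds $(s+1)^2$ and $(2s+1)^2$ of Theorem \ref{main-S} are attained. The second is attained by a primitive $V$ of type $A_{2s}^2$.
\item Each of the five cases of Theorem \ref{main-inf}{\rm(iii)} occurs for suitable $p$ and $\ell$.
\item The exponent $5$ in Theorem \ref{main-fin} cannot be lowered.
\end{enumerate}
\end{thm}

We do not compute $C$, and we do not claim that $(2s+1)^2$ is the best bound when $p=2$.

\section{General results on conductors}

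Consider the family of \emph{ramification groups} $H$ consisting of the $I(x)$ for $x\in\G_m$, each with mass one, and the $I(x)^u$ for $x\in\PP^1$ and $u>0$, with Lebesgue measure in $u$. For any group $H$ acting on $V$, put $y_H(V):=\codim V^H/\dim V$. Then
$$c(V)=\dim V\cdot\int y_H(V)\,dH.$$
Let $m(V)$ be the mass of the set of $H$ that act nontrivially on $V$. We use the following standard facts.

\begin{enumerate}[(F1)]
\item We have $c(V)\leq m(V)\dim V$. If $c(V)=0$, then $V$ factors through the procyclic tame quotient of $\pi_1(\G_m)$. If $m(V)<1$, then $V$ is lisse on $\G_m$, each $H$ acts through a finite $p$-group, and each linear character of $G$ has conductor $0$.
\item For $p\nmid n$, we have $c([n]^\star V)=nc(V)$ and $c([n]_\star V)=c(V)$.
\item Since $\pi$ has cohomological dimension at most $1$, its representations lift through finite central extensions. In particular, a $\pi$-stable tensor factorization comes from a tensor product of local systems on $U$ \cite[Proposition 2.1]{KT1}.
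\item A totally wild $I(x)$-representation of dimension $w$ and Swan conductor $1$ is irreducible, with all slopes $1/w$. If $w$ is a power of $p$, it is $P(x)$-irreducible. If $p\nmid w$, the image of $P(x)$ is the additive group of $\F_p(\mu_w)$, on which a tame generator acts by a primitive $w$th root of unity. This module is simple, so it is also the image of $I(x)^u$ for $0<u<1/w$. See \cite[1.14]{GKM} and \cite[Proposition 7.3]{KT1}.
\end{enumerate}
Fact (F4) holds over $\Fl$ as well. Indeed, an $I(x)$-stable Brauer character of $P(x)$ is an ordinary character, and it extends to $I(x)$.

\begin{lem}\label{global}
Let $M$ be a local system, and put $f=\min_{g\in\pi}\dim M^g$. Then
$$2c(M)\geq2f-\dim M^\pi-\dim M_\pi.$$
In particular, $c(\End A)\geq\dim A-1$ for every irreducible $A$.
\end{lem}

\begin{proof}
The Euler characteristic of the middle extension of $M$ to $\PP^1$ is at most $h^0+h^2$. That is,
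\begin{equation}\label{EP}
-c(M)+\dim M^{I(0)}+\dim M^{I(\infty)}\leq\dim M^\pi+\dim M_\pi.
\end{equation}
By the Katz--Gabber theorem \cite[\S1.4]{LGE}, $M|_{I(\infty)}$ extends to a lisse sheaf on $\G_m$ which is tame at $0$ and whose global image is the image of $I(\infty)$. A generator of its local monodromy at $0$ fixes a space of dimension at least $f$. Apply \eqref{EP} to this extension, and use $\dim M_{I(\infty)}=\dim M^{I(\infty)}$. We get
$$\Swan_\infty(M)+\dim M^{I(\infty)}\geq f$$
(compare \cite{BH2}). The same holds at $0$. Hence $c(M)+\dim M^{I(0)}+\dim M^{I(\infty)}\geq2f$, and we subtract \eqref{EP}. For the last assertion, use Schur's lemma and the fact that the centralizer of an $a\times a$ matrix has dimension at least $a$.
\end{proof}

For Weil--Deligne representations, the inequality of conductors in the next lemma is due to Bushnell--Henniart \cite{BH1} and Lapid \cite{Lap}. We give a proof that covers our coefficients.

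\begin{lem}\label{CS}
For local systems $A$ and $B$ of ranks $a$ and $b$,
$$\frac{2c(A\otimes B)}{ab}\geq\frac{c(\End A)}{a^2}+\frac{c(\End B)}{b^2}.$$
\end{lem}

\begin{proof}
A ramification group $H$ may be replaced by a group $P\rtimes\langle g\rangle$ with dense image, where $P$ is a finite $p$-group and $\langle g\rangle\cong\mathbb Z$. In each $\langle g\rangle$-orbit of simple $P$-modules choose one module $\tau$, and extend it to its stabilizer $P\rtimes\langle g^e\rangle$. Let $n_{\tau,\alpha,i}(A)$ count the Jordan blocks of $g^e$ on $\Hom_P(\tau,A)$ with eigenvalue $\alpha$ and size at least $i$. By Clifford theory,
$$\dim\Hom_H(A,B)=\sum_{\tau,\alpha,i}n_{\tau,\alpha,i}(A)\,n_{\tau,\alpha,i}(B).$$
Applying Cauchy--Schwarz to $A^\vee$ and $B$, we get $\dim(A\otimes B)^H\leq(\dim\End_HA\cdot\dim\End_HB)^{1/2}$. Hence $2y_H(A\otimes B)\geq y_H(\End A)+y_H(\End B)$. Now integrate.
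\end{proof}

When $\Lambda=\Ql$ we identify it with $\mathbb C$, and we write $\|X\|^2=\tr XX^*$. The following argument is akin to the fact that semistable tensors have full slice rank \cite{BCC}.

\begin{lem}\label{half}
Let $\Gamma\leq\GL(V)$ be a closed irreducible subgroup over $\mathbb C$, and let $0\neq M\subseteq\End V$ be a $\Gamma$-submodule. Then $y_H(M)\leq2y_H(V)$ for every finite or cyclic subgroup $H\leq\Gamma$.
\end{lem}

\begin{proof}
Give $V$ a Hermitian form invariant under a maximal compact subgroup of $\Gamma$. For an orthonormal basis $(X_i)$ of $M$, Schur's lemma gives $\sum X_iX_i^*=\sum X_i^*X_i=\dim M/\dim V$. Let $F_1$ and $F_2$ be the orthogonal projections onto $(V^H)^\perp$ and $[H,V]$. Both have rank $\codim V^H$. Each $X\in[H,M]$ maps $V^H$ into $[H,V]$, so
$$\|X\|^2\leq\|XF_1\|^2+\|F_2X\|^2.$$
Sum this over an orthonormal basis of $[H,M]$, and enlarge the sum on the right to a basis of $M$. We get $\codim M^H=\dim[H,M]\leq2y_H(V)\dim M$.
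\end{proof}

\section{Tensor indecomposability}

\begin{proof}[Proof of Theorem \ref{main-S}(i)]
By (F3), $V=A\otimes B$ with $A$ and $B$ irreducible of ranks $2\leq a\leq b$. Lemmas \ref{global} and \ref{CS} give
\begin{equation}\label{dec}
2s\geq a+b-\frac ba-\frac ab.
\end{equation}
Equivalently,
$$2(s+1)-2\sqrt{ab}\geq(\sqrt b-\sqrt a)^2\bigl(1-(a^{-1/2}+b^{-1/2})^2\bigr).$$
The right side is nonnegative unless $a=2$ and $3\leq b\leq11$, or $a=3$ and $b=4,5$. For $a=2$, \eqref{dec} gives $s\geq2,3,4$ when $b\geq3,5,9$ respectively. For $a=3$ and $b=4,5$, it gives $s\geq3$. In each case $ab\leq(s+1)^2$.
\end{proof}

\section{Tensor induced sheaves}

We now prove Theorem \ref{main-S}(ii). Suppose that $V$ is tensor induced, with $D=a^n>(2s+1)^2$. By part (i), $\pi$ permutes the $n$ factors transitively. When $a=2$, it suffices for a contradiction to show that
\begin{equation}\label{need}
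s\geq1,\,1,\,2,\,3,\,4,\,6\quad\text{for }n=2,\,3,\,4,\,5,\,6,\,7\text{ respectively},
\end{equation}
and that $2s\geq\sqrt D$ for $n\geq8$.

\subsection*{4A. Reduction to a Kummer covering}

\begin{lem}\label{fixed}
Let $1\neq g\in G$ induce $\sigma\in\mathsf S_n$. If $\sigma=1$, then $\codim V^g\geq D/a$. If $\sigma\neq1$, then $\dim V^g$ is at most the number of orbits of $\sigma$ on $\{1,\ldots,a\}^n$, and so $\codim V^g\geq D(a-1)/2a$.
\end{lem}

\begin{proof}
If $\sigma=1$ and $g$ is not scalar, then one factor of $g$ is not scalar, and we triangularize the others. If $\sigma\neq1$, choose full flags in the $A_i$ that are permuted by $g$. On the associated graded space $g$ is monomial, and it permutes the basis lines as $\sigma$ permutes words. Finally, $\sigma$ fixes at most $D/a$ words.
\end{proof}

If $m(V)\geq1$, the lemma gives $2s\geq D/a\geq\sqrt D$. So $m(V)<1$, and $V$ is lisse on $\G_m$.

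Suppose that some ramification group moves the factors. Let $o(H)$ be the number of orbits of $H$ on them. The permutation representation has positive conductor, so $\int(n-o(H))\,dH\geq1$. By Lemma \ref{fixed},
$$2s\geq\frac{D(a-1)}{a(n-1)}.$$
This is at least $\sqrt D$ if $a\geq3$ or $n\geq8$. For $a=2$ it gives \eqref{need}, except when $n=5$. In that case a transitive $H$ contains a $5$-cycle and has $y_H(V)\geq3/4$. Hence $y_H(V)\geq(5-o(H))/12$ for all $H$, and $s\geq32/12>2$.

So the action on the factors is tame. Therefore $p\nmid n$, and by (F3)
$$[n]^\star V=A_1\otimes\cdots\otimes A_n$$
with the $A_i$ lisse on $\G_m$. The $\End A_i$ are multiplicative translates of each other. Each $A_i$ is irreducible, since a subrepresentation and its translates would give a subrepresentation of $V$. Thus $e:=c(\End A_1)\geq a-1$.

\subsection*{4B. The Kummer case}
Let $H$ be a wild ramification group of the covering curve. Let $\chi_i$ be its (Brauer) character on $A_i$, and let $z_k(H)$ be the mean of $|\chi_1/a|^k$ over $H$. Now $1-y_H([n]^\star V)$ is the mean of $\prod_i(\chi_i/a)$, and $\prod_i|\chi_i/a|\leq\frac1n\sum_i|\chi_i/a|^n$. Integrating, and using the symmetry among the factors, we obtain
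\begin{equation}\label{kum}
\frac{ns}D\geq\int(1-z_n(H))\,dH\geq\int(1-z_2(H))\,dH=\frac e{a^2}\geq\frac{a-1}{a^2}.
\end{equation}
For $n=2$ this says $2s+1\geq a$, a contradiction. For $n\geq3$ it gives $2s\geq\sqrt D$ whenever $2(a-1)a^{n/2-2}\geq n$. As $D>9$, only $(a,n)=(3,3)$ and $a=2$, $4\leq n\leq7$ remain.

(a) Let $(a,n)=(3,3)$. Since $p\neq3$, a sum of three $p$-power roots of unity is nonzero. So $z_3(H)<z_2(H)$ whenever $H$ is not scalar on $A_1$. Thus \eqref{kum} is strict and $s\geq3$, a contradiction.

(b) Let $a=2$ and $p$ be odd. If $H$ is not scalar on $A_1$, its projective image is cyclic of odd order $k\geq3$, and $|\chi_1/2|$ takes the values $|\cos(2\pi i/k)|$, $0\leq i<k$, equally often. Hence $z_2=1/2$, $z_4=3/8$, and $z_n<3/8$ for $n>4$. These $H$ have mass $e/2$. So $s\geq5D/16n$, with strict inequality for $n>4$. This gives \eqref{need}.

(c) Let $a=p=2$, so that $n=5$ or $7$. For $n=5$, \eqref{kum} gives $s\geq2$. Then $s=2$, which is the stated exception.

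Let $n=7$. If $e\geq2$, then $s\geq10$ by \eqref{kum}. So assume $e=1$. The trace zero part $\End^0A_1$ is then wild at just one point, say $\infty$, and its wild part has dimension $w\leq3$. By (F4) we have $w\neq2$, since a $2$-subgroup of $\SO_3$ fixing a nonzero vector is abelian. The wild part of $[7]_\star\End^0A_1$ thus has odd dimension $7w$ and Swan conductor $1$. By (F4), for $0<u<1/21$ the projective image of $H=I(\infty)^u$ on $V$ is elementary abelian of order at least $8$. Each nonscalar element of $H$ is an involution in some $\PGL(A_i)$, so its character value on $V$ is zero. Hence $y_H(V)\geq7/8$ and $s\geq112/21>5$. This gives \eqref{need} and proves Theorem \ref{main-S}. \qed

\section{Infinite monodromy groups}

Let $V$ be as in Theorem \ref{main-inf}, with $G$ infinite modulo scalars, and let $\g$ be the Lie algebra of $[G^\circ,G^\circ]$. By primitivity $\g\neq0$, and $V$ is $\g$-isotypic. By Theorem \ref{main-S}(i), $\g$ is irreducible on $V$. If $\g$ is not simple, then $G$ permutes its simple ideals transitively and $V$ is tensor induced. Then $(p,s,D)=(2,2,32)$ and $\g=\lsl_2^5$. So assume from now on that $\g$ is simple, and that it is not $\lsl_D$, $\lsp_D$ or $\lso_D$.

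\subsection*{5A. The adjoint bound}
Let $\lambda$ be the highest weight of $V$. Let $r_V$ be the least number of orbits on the Dynkin diagram of a diagram automorphism fixing $\lambda$. Put
$$d=\dim\g,\qquad\kappa=d/r_V.$$
Recall that a generic element in the component of a diagram automorphism $\sigma$ of $\Aut(\g)$ is conjugate into $\sigma T_\sigma$, where $T_\sigma=(T^\sigma)^\circ$ for the pinned maximal torus $T$. By semicontinuity, for any $g$ in that component and any representation $M$,
\begin{equation}\label{generic}
\dim M^g\geq\dim(M^{T_\sigma})^\sigma.
\end{equation}
If $g$ is semisimple, then $\g^g$ is reductive of rank $\dim T_\sigma$. By \eqref{generic} and Lemma \ref{global},
\begin{equation}\label{adj}
c(\g)\geq r_V,\qquad\text{that is,}\qquad\int y_H(\g)\,dH\geq1/\kappa.
\end{equation}

\begin{lem}\label{kappa}
We have $D\leq2s\kappa$. If $m(V)\geq1$, then $D\leq s\kappa$.
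\end{lem}

\begin{proof}
If $m(V)<1$, combine \eqref{adj}, (F1) and Lemma \ref{half}. If $m(V)\geq1$, it suffices by Lemma \ref{half} to show that $\codim\g^g\geq2r_V$ for every nonscalar $g\in G$. If $g$ is unipotent on $\g$, this holds because a nonzero nilpotent orbit has dimension at least twice the rank. Otherwise replace $g$ by its semisimple part. Then $\g^g$ has rank at least $r_V$ and acts orthogonally on $(\g^g)^\perp$. This action is faithful, since its kernel is a proper ideal of $\g$.
\end{proof}

The values of $\kappa$ are as follows. A second or third value applies when $\lambda$ is fixed by a diagram automorphism of order $2$ or $3$.
$$\begin{array}{c|c|c|c|c|c|c|c}
\lsl_n&B_r,\ C_r&D_r&G_2&F_4&E_6&E_7&E_8\\ \hline
n+1,\ \frac{n^2-1}{\lfloor n/2\rfloor}&2r+1&2r-1,\ \frac{r(2r-1)}{r-1},\ 14&7&13&13,\ \frac{39}2&19&31
\end{array}$$
From $(2s+1)^2<D\leq2s\kappa$ we get $10\leq D<\kappa(\kappa-2)$. Weyl's dimension formula is increasing in each coefficient of $\lambda$, and it leaves the following list, up to automorphisms of $\g$.
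\begin{enumerate}[(a)]
\item $\wedge^2$ and $\Sym^2$ of the natural module of $\lsl_n$.
\item The adjoint module; $\wedge^2_0$ for $\lsp_{2r}$; $\Sym^2_0$ for $\lso_n$; the $27$-dimensional modules of $\lsl_3$ and $G_2$; the $26$-dimensional module of $F_4$.
\item The spin or half-spin modules of $\lso_n$ for $9\leq n\leq16$; $\wedge^{n/2}$ for $\lsl_n$ with $n=6,8,10$; the $56$-dimensional module of $E_7$.
\item $\wedge^3_0$ for $\lsp_6$, with $D=14$, and $\wedge^3$ for $\lso_8$, with $D=56$.
\item The $27$-dimensional module of $E_6$.
\item $(\g,D)=(\lsl_7,35)$, $(\lsl_8,56)$, $(\lsl_5,75)$, $(\lsp_8,42)$, $(\lsp_8,48)$.
\end{enumerate}
In case (f) no integer $s$ satisfies $(2s+1)^2<D\leq2s\kappa$. In case (e) only $s=2$ does. On the whole list, the stronger condition $(2s+1)^2<D\leq s\kappa$ holds only for $(2,26,F_4)$, $(2,28,D_4)$ and $(3,56,E_7)$. So it remains to treat (a)--(d) with $m(V)<1$.

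\subsection*{5B. Improving the factor $2$}
Let $H\neq1$ be a finite subgroup of the normalizer of $\g$ in $\GL(V)$. Give $V$ a Hermitian form invariant under a maximal compact subgroup of this normalizer that contains $H$. Let $X_1,\ldots,X_d$ be an orthonormal basis of $\g$ consisting of Hermitian operators, and put $\Omega=\sum X_i\otimes X_i$. Let $\Phi:\Sym^2\g\to\End V$ be the multiplication map on symmetric tensors. Write $C_\mu=(\mu,\mu+2\rho)$ for the Casimir eigenvalue, and set
$$\theta=\frac{(\lambda,\lambda)}{C_\lambda},\qquad\gamma=\frac Dd\,\bigl\|\Phi|_{\Omega^\perp}\bigr\|_{\rm op}^2.$$

\begin{lem}\label{second}
Put $y=y_H(V)$ and $\nu=y_H(\g)$.
\begin{enumerate}[\rm(i)]
\item $\nu\leq2y-y^2+\theta y(1-y)$.
\item If $\gamma>0$ and $R\geq1+\theta+\sqrt{\gamma R}$, then $\nu<Ry$.
\item If $\Phi$ kills all irreducible summands of $\Omega^\perp$ but one, $N$, then
$$\gamma\dim N=d\,(1-C_{\rm ad}/4C_\lambda)-1.$$
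\end{enumerate}
\end{lem}

\begin{proof}
Choose the $X_i$ so that each lies in $\g^H$ or in $\mathfrak m=(\g^H)^\perp$. Let $F$ be the orthogonal projection onto $(V^H)^\perp$, and put
$$\alpha=\frac1d\sum_{X_i\in\mathfrak m}\tr(FX_i^2),\qquad\beta=\frac1d\sum_{i=1}^d\tr(FX_iFX_i).$$
If $X_i\in\g^H$, it commutes with $F$. If $X_i\in\mathfrak m$, then $(1-F)X_i(1-F)=0$, so $\tr(FX_iFX_i)=2\tr(FX_i^2)-1$. Since $\sum X_i^2=d/D$, we find $\alpha\leq y$ and $\beta=(y-\alpha)+(2\alpha-\nu)$. Thus
\begin{equation}\label{ab}
\nu-y=\alpha-\beta.
\end{equation}

The self-adjoint operator $\Psi(Y)=\frac Dd\sum X_iYX_i$ on $\End V$ acts on a summand of highest weight $\mu$ by $1-C_\mu/2C_\lambda$. Now $C_\mu\leq C_{\lambda+\lambda^*}\leq2C_\lambda+2(\lambda,\lambda)$, so $\Psi\geq-\theta$. The operator $F-y$ has trace zero and square norm $Dy(1-y)$. Hence
\begin{equation}\label{beta}
\beta=\tfrac1D\tr(F\Psi(F))\geq y^2-\theta y(1-y).
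\end{equation}
Together with \eqref{ab} and $\alpha\leq y$, this proves (i).

Next, write $\sum_{X_i\in\mathfrak m}X_i\otimes X_i=\nu\Omega+\Omega'$. Then $\Omega'\perp\Omega$, $\|\Omega'\|^2=d\nu(1-\nu)$, and $\tr\Phi(\Omega')=0$. By Cauchy--Schwarz,
$$\alpha=\nu y+\tfrac1d\tr\bigl((F-y)\Phi(\Omega')\bigr)\leq\nu y+\sqrt{\gamma y(1-y)\nu(1-\nu)}.$$
With \eqref{ab} and \eqref{beta}, this gives
$$(\nu-y)(1-y)\leq\theta y(1-y)+\sqrt{\gamma y(1-y)\nu(1-\nu)}.$$
Suppose that $R':=\nu/y\geq R$. Then $1-\nu<1-y$, and dividing by $y(1-y)$ gives $R'<1+\theta+\sqrt{\gamma R'}$. This contradicts the hypothesis on $R$, because $(1+\theta+\sqrt{\gamma t})/t$ is decreasing in $t$. So (ii) holds.

For (iii), the square of the Hilbert--Schmidt norm of $\Phi$ is
$$\tfrac12\sum_{i,j}\bigl(\tr X_i^2X_j^2+\tr X_iX_jX_iX_j\bigr)=\frac{d^2}D\Bigl(1-\frac{C_{\rm ad}}{4C_\lambda}\Bigr),$$
by the formula for $\Psi$ on $\g$. The line through $\Omega$ contributes $d/D$. By Schur's lemma, $N$ contributes $(\gamma d/D)\dim N$.
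\end{proof}

\subsection*{5C. Completion of the proof of Theorem \ref{main-inf}}
Recall that $m(V)<1$, so that (F1) applies.

\smallskip
\emph{Case} (a). Here $G$ lies in the image of $\GL_n$. By (F3), $V$ is $\Sym^2A$ or $\wedge^2A$, with $A$ irreducible and lisse of rank $n$ on $\G_m$. (The Swan conductors of these two squares are also compared in \cite{HO}.) Fix a wild ramification group $H$. Let $n_1$, $n_2$, $n_3$ be the total dimensions of the constituents of $A|_H$ that are, respectively, self-dual and linear, not self-dual, and self-dual and nonlinear. Put
$$t=\dim(A\otimes A)^H,\qquad\epsilon=\dim(\Sym^2A)^H-\dim(\wedge^2A)^H.$$
Then $n_1-n_3/2\leq\epsilon\leq n$ and $t\leq n_1^2+n_2^2/2+n_3^2/4\leq n(n_1+n_2/2+n_3/4)$. Hence
$$0\leq n-\epsilon\leq n_2+3n_3/2\leq2(n^2-t)/n.$$
Now $2\codim V^H=(n^2-t)\pm(n-\epsilon)$, with the plus sign for $\Sym^2$. By Lemmas \ref{global} and \ref{CS}, $\int(n^2-t)\,dH=c(A\otimes A)\geq n-1$. For $\Sym^2A$ we get $2s+1\geq n$. For $\wedge^2A$ we get $2s\geq(n-1)(n-2)/n>n-3$, so $2s+1\geq n-1$. Both contradict $D>(2s+1)^2$.

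\smallskip
\emph{Case} (b). In each instance the $\g$-module $V$ extends to a representation $M$ of its stabilizer in $\Aut(\g)$. So $V=M\otimes L$ for a linear character $L$ of $G$. By (F1) and Lemma \ref{global}, $s=c(M)\geq\min_g\dim M^g$. Using \eqref{generic}, we obtain the following lower bounds.
$$\begin{array}{c|c|c|c|c|c}
V&\text{adjoint}&\wedge^2_0\text{ for }\lsp_{2r}&\Sym^2_0\text{ for }\lso_n&27\text{ for }\lsl_3,\ G_2&26\text{ for }F_4\\ \hline
s\geq&r_V&r-1&\lceil n/2\rceil-1&3&2
\end{array}$$
[For $\lsl_3$, the zero weight space has dimension $3$. For the outer component, $M^{T_\sigma}$ has dimension $5$, and of the two extensions $M$ we choose one in which $\sigma$ fixes a subspace of dimension at least $3$ there.] These bounds give $D\leq(2s+1)^2$, except for $(2,26,F_4)$ and the adjoint case $(2,28,D_4)$.

\smallskip
\emph{Case} (c). For the spin module of $\lso_{2r-1}$, replace $\g$ by $\lso_{2r}$ in a half-spin module. The group $G$ acts on this algebra by inner automorphisms and without invariants. So \eqref{adj} still holds, with the same $\kappa=2r-1$.

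Lemma \ref{second}(iii) now applies in each case. For $\lso_{2r}$ and $E_7$, the modules $\Omega^\perp$ and $\End V$ have just one common constituent $N$. It is $\wedge^4$ of the natural module, respectively the module of dimension $1539$. For $\lsl_n$, the common constituents are $\g$ and the module $N$ of highest weight $\omega_2+\omega_{n-2}$, of dimension $n^2(n+1)(n-3)/4$. The image of $\Phi$ is symmetric for the invariant bilinear form on $V$, so it misses the unique copy of $\g$ in $\End V$.

With roots of square length $2$, the pairs $(C_\lambda,C_{\rm ad})$ for $\lso_{2r}$, $\lsl_n$ and $E_7$ are
$$\bigl(r(2r-1)/4,\ 4r-4\bigr),\qquad\bigl(n(n+1)/4,\ 2n\bigr),\qquad(57/2,\ 36).$$
This gives the following table, in which $R=D/\kappa s_0$.
$$\begin{array}{c|c|c|c|c|c|c}
\g&D&\kappa&\theta&\gamma&s_0&R\\ \hline
\lso_{10}&16&9&1/9&2/15&1&16/9\\
\lso_{12}&32&11&1/11&1/11&2&16/11\\
\lso_{14}&64&13&1/13&6/91&3&64/39\\
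\lso_{16}&128&15&1/15&1/20&5&128/75\\
\lsl_6&20&35/3&1/7&8/63&1&12/7\\
\lsl_8&70&63/4&1/9&1/15&3&40/27\\
\lsl_{10}&252&99/5&1/11&16/385&7&20/11\\
E_7&56&19&1/19&10/171&2&28/19
\end{array}$$
Every row satisfies $R\geq1+\theta+\sqrt{\gamma R}$, with equality for $\lso_{12}$. Integrating Lemma \ref{second}(ii) and using \eqref{adj}, we get $1/\kappa<Rs/D$, that is, $s>s_0$. This contradicts $D>(2s+1)^2$, except for $(3,56,E_7)$.

\smallskip
\emph{Case} (d). In both instances $\theta=1/5$, so Lemma \ref{second}(i) reads $\nu\leq2y-y(6y-1)/5$. The image of $G$ in the outer automorphism group of $\g$ has order at most $2$, so by (F1) each $H$ acts on $\g$ by inner automorphisms. A nontrivial semisimple inner automorphism has centralizer of codimension at least $8$ in $\lsp_6$, and at least $12$ in $\lso_8$. By Lemma \ref{half}, every $H$ that acts nontrivially on $V$ has $y>1/6$, and hence $\nu<2y$. Therefore $D<2s\kappa$. This gives $s\geq2$ for $D=14$ and $s\geq4$ for $D=56$, a contradiction. \qed

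\section{Finite monodromy groups}

\begin{proof}[Proof of Theorem \ref{main-fin}]
All implied constants are absolute. Taking $C$ large, we may assume that $D$ is large and, by Theorem \ref{main-S}, that $\CSP$ holds. By \cite[Lemmas 1.1 and 1.4]{KT1}, either $G$ is an extraspecial normalizer, or $S\lhd\bar G:=G/\ZB(G)\leq\Aut(S)$ for a nonabelian simple group $S$ and $G^{(\infty)}$ is irreducible. In the second case $|S|$ is large.

Let $\meo$ denote the largest order of an element. Each $g\in G$ has at most $\meo(\bar G)$ distinct eigenvalues, so $\dim(\End V)^g\geq D^2/\meo(\bar G)$. Also $c(\End V)\leq2sD$, because $(\End V)^H\supseteq\End(V^H)$. By Lemma \ref{global},
\begin{equation}\label{meo}
D\leq3s\cdot\meo(\bar G).
\end{equation}
This takes the place of the simple spectrum condition of \cite[\S6]{KT1}.

\smallskip
(a) Let $S=\mathsf A_n$. By \eqref{meo} and Landau's bound $\meo(\mathsf S_n)=e^{o(n)}$, we have $D=e^{o(n)}$. This excludes spin modules. It also excludes partitions whose first row and first column both have length at most $2n/3$, since their degrees grow exponentially \cite[\S2]{LiS}. So $V$ is a twist of $S^\lambda$, with $\lambda$ neither rectangular nor self-conjugate. Then $S^\lambda$ is reducible over $\mathsf S_{n-1}$, so the deleted permutation module $M$ occurs in $\End V$. As $c(M)\geq1$, Lemma \ref{half} gives $D\leq2s(n-1)$. If (i) fails, then $D\geq n(n-3)/2$. Hence $D\ll s^2$, a contradiction.

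\smallskip
(b) Let $S$ be of Lie type over $\F_q$, of untwisted rank $r$. Put $Q=q^r$, or $Q=q^{r/2}$ for the Suzuki and Ree groups. The bounds of \cite{GMPS}, as collected in the proof of \cite[Theorem 6.6]{KT1}, give $\meo(\Aut S)\ll Q\log Q$ in general, and $\meo(\Aut S)\ll Q$ for classical $S$.

The latter bound also holds for ${}^3D_4(q)$, by an argument from the same proof. Let $g$ have order $e$ in the cyclic outer automorphism group. The class of $g^e$ in the algebraic group is then stable under the Frobenius of $\F_{q^{3/e}}$. By Lang's theorem, $g$ has order $\ll e\min(q^4,q^{12/e})\ll q^4$.

Suppose that $V$ is not one of the representations in (ii), for any prime power $q$. The degree bounds of \cite{LaS} and \cite[Theorems 3.1, 4.1, 5.2]{TZ} give $D\gg Q^{5/4}$ in types $D_4$, ${}^2D_4$, ${}^3D_4$, and $D\gg Q^{4/3}$ in all other types. Thus $\meo(\bar G)\ll D^{4/5}$. By \eqref{meo}, $D\ll s^5$, a contradiction.

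So $V$ is as in (ii), with $q$ a power of some prime $t$. Suppose $t\neq p$. Let the inner-diagonal automorphisms act on the endomorphisms of the natural module, and induce to $\Aut(S)$. This gives a faithful $\overline{\F_t}$-representation of $\bar G$ of dimension $\ll(\log D)^2$. It has positive conductor, so $m(V)\gg(\log D)^{-2}$ by (F1). By \cite[Proposition 7.2]{KT1}, every nontrivial subgroup $H\leq G$ has $y_H(V)\geq1/20$. Hence $s\gg D/(\log D)^2$, a contradiction.

\smallskip
(c) Let $G$ be an extraspecial normalizer, with $D=t^n$ and normal $t$-subgroup $E$ as in \cite[Lemma 1.1]{KT1}, so that $E/\ZB(E)=\F_t^{2n}$. Suppose $t\neq p$. The kernel of the action of $G$ on $\F_t^{2n}$ is $\ZB(G)E$. If $m(V)<1/2n$, then by (F1) each ramification group maps onto a $p$-subgroup of this kernel, and so is central. Then $c(\End V)=0$ and $\bar G$ is cyclic, which is absurd. So $m(V)\geq1/2n$.

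The group $G$ permutes a basis of lines of $\End V$ indexed by $\F_t^{2n}$. Hence $|\tr g|^2\leq t^{2n-1}$ for $g\notin\ZB(G)E$, while noncentral elements of $\ZB(G)E$ have trace zero. So $y_H(V)\geq(1-2^{-1/2})/2>1/7$ for $1\neq H\leq G$. Thus $s\geq D/14n$, again a contradiction.
\end{proof}

\section{Converse theorems}

We now prove Theorem \ref{main-sharp}.

\subsection*{7A. The two quadratic bounds}
Let $p$ be odd, $n\geq3$, and $A=\mathcal Kl_\psi(1,\ldots,1,\chi)$ of rank $n$, with $\chi^2\neq1$. It is not Kummer induced, so it is primitive by a result of Pink \cite[Lemmas 11, 12]{MG}. Its local monodromy at $0$ has Jordan blocks of sizes $n-1$ and $1$, so the isotypic action of $G^\circ$ is irreducible. The semisimple part of this local monodromy is a pseudoreflection of determinant $\neq\pm1$. Hence $G^\circ=\SL_n$ by \cite[Theorem 1.5]{ESDE}. All slopes of $\End^0A$ are at most $1/n$, so $c(\End A)<n$. By Lemma \ref{global}, $c(\End A)=n-1$.

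The restriction of a Kloosterman sheaf to $P(\infty)$ does not depend on its multiplicative characters \cite[8.6.4]{ESDE}. Take $n=2s+1$. As $n$ is odd, $[-1]^\star A$ and $A^\vee$ agree on $P(\infty)$. Let $V$ be the tensor induction of $A$ along $[2]$. Then $[2]^\star V=A\otimes[-1]^\star A$ has conductor $n-1$. So $V$ has conductor $s$ and rank $(2s+1)^2$.

By Goursat's lemma, $V$ has Lie algebra $\lsl_n\times\lsl_n$, and so is primitive, unless $[-1]^\star A$ is $A\otimes L$ or $A^\vee\otimes L$ with $L$ of rank one. Such an $L$ has slope at most $1/n$, so it is tame. It is then trivial, by the local monodromy at $0$. But $[-1]^\star A\not\cong A$ because $\Swan_\infty(A)$ is odd, and $[-1]^\star A\not\cong A^\vee$ because $\chi^2\neq1$.

For $s\geq2$, take instead $n=s+1$, and let $A'$ be defined like $A$ with a character $\chi'\neq\chi^{\pm1}$. In the same way, $A^\vee\otimes A'$ is irreducible, of conductor $s$ and rank $(s+1)^2$. For $s=1$, use Katz's tensor decomposable hypergeometric sheaves of type $(4,2)$ \cite[Remark 1.10]{KT1}. This proves (i).

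\subsection*{7B. The exception in characteristic $2$}
Let $p=2$ and $A=\mathcal Kl_\psi(1,1)$, whose monodromy group is $\SL_2$. Let $V$ be its tensor induction along $[5]$. As above, $c(\End^0A)=1$. By (F4), $\End^0A$ is totally wild at $\infty$, so $[5]_\star\End^0A$ is irreducible of rank $15$. Hence the five translates of $\End^0A$ are distinct, $\g=\lsl_2^5$, and $V$ is primitive.

By (F4), the projective image of $P(\infty)$ on $V$ is $\F_{16}$, and a tame generator acts on it with order $15$. The commutator pairing on $\F_{16}$ is invariant, so it is zero or nondegenerate. It is zero, because $\Sp_4(2)\cong\mathsf S_6$ has no element of order $15$. So $P(\infty)$ acts through an abelian group. (Up to scalars, this is the stabilizer group of the five-qubit quantum code.)

Nonscalar elements of this group have trace zero. So $V|_{P(\infty)}$ is twice the sum of $16$ characters, which form a torsor under the dual of $\F_{16}$. The tame quotient has odd order, so it fixes one of them. That character extends to $I(\infty)$, and then by \cite{LGE} to a rank one sheaf $L$ on $\G_m$ that is tame at $0$. On $V\otimes L^{-1}$, the group $P(\infty)$ acts by twice the regular representation of $\F_{16}$. Therefore $c(V\otimes L^{-1})=30/15=2$.

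\subsection*{7C. The four simple exceptions}
We deform the simple wild parameters of Gross and Reeder \cite{GR}. The resulting sheaves are not claimed to descend to a finite field. For $F_4$ and $E_7$, compare the Kloosterman sheaves of \cite{HNY}.

Let $\mathcal G$ be the simply connected group $F_4$, $E_6$ or $E_7$, or the subgroup $\mathrm{Spin}_8\rtimes\mathsf S_3$ of $F_4$. Let $V$ be its module of dimension $26$, $27$, $56$ or $28$, and let $\g$ be its Lie algebra. Let $w\in\mathcal G$ normalize a maximal torus $T$ and lift a Coxeter element (of $F_4$ in the last case). That Coxeter element has order $h=12$, $12$, $18$ or $12$. By theorems of Kostant \cite{Ko}, $w$ is regular semisimple, $w^h$ is central, and $w$ has a regular eigenvector in $\mathrm{Lie}\,T$ whose eigenvalue has order $h$.

Reduce this vector modulo a large prime $p\equiv1\pmod h$. We get a subgroup $Q<T$ of order $p$, with $\g^Q=\mathrm{Lie}\,T$, on which $w$ acts with order $h$. Let $b$ be the order of $w$. The covering $t^b=x$, $z^p-z=t^{b/h}$ gives a surjection
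$$\rho_0:\pi_1(\G_m)\to\Gamma:=Q\rtimes\langle w\rangle.$$
It maps $I(0)$ onto $\langle w\rangle$, and its only positive break at $\infty$ is $1/h$.

Take $\ell\nmid|\Gamma|$ and a large finite extension $E/\mathbb Q_\ell$. Let $K$ be a $\Gamma$-stable open pro-$\ell$ subgroup of $\mathcal G^\circ(E)$. Choose $k\in K$ generating a Zariski dense subgroup of the torus $\mathbf C_{\mathcal G}(w)^\circ$. For any finite $\F_\ell[\pi_1(\G_m)]$-module $M$ we have $H^2(\G_m,M)=0$. Moreover $H^1(\G_m,M)\to H^1(I(0),M)$ is onto, because its cokernel embeds in $H^2(\mathbb A^1,j_\star M)=0$. So we can lift $\rho_0$ step by step along the Frattini series of $K$, with prescribed restriction to $I(0)$. We obtain $\rho:\pi_1(\G_m)\to K\rtimes\Gamma$, tame at $0$, sending a tame generator there to $kw$.

By Hall's theorem, the image of $\rho$ contains a $K$-conjugate $Q'\rtimes\langle w\rangle$ of $\Gamma$. The Lie algebra $\g'$ of its Zariski closure is stable under this group and contains $\g^w$. Each irreducible summand of $[Q',\g]$ is free over $\langle w\rangle/\langle w^h\rangle$. It therefore meets $\g^w$ nontrivially and lies in $\g'$. But $[Q',\g]$ is the sum of all root spaces for a conjugate of $T$. Hence $\g'=\g$, and $V$ is primitive. Since $K$ is pro-$\ell$, all slopes of $V$ are at most $1/h$. Thus $c(V)\leq\lfloor D/h\rfloor=2,2,3,2$ respectively, and equality holds by Theorem \ref{main-inf}. With 7B, this proves (ii).

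\subsection*{7D. The exponent $5$}
Let $p=2$ and $q=2^f$. Consider the hypergeometric sheaf whose upstairs and downstairs characters are the nontrivial characters of order dividing $q^4+1$ and $q+1$, respectively. By \cite[Chapter 8]{KT2}, its monodromy group is $2^{1+8f}_-\cdot\Omega^-_8(q)$. It is tame at $0$, and its slopes at $\infty$ are at most $1/(q^4-q)$.

Let $V$ be the local system given by the smallest nontrivial representation of the quotient $\Omega^-_8(q)$. It has rank $D=q(q^4+1)$ \cite{TZ}, and it is primitive by the minimality of $D$. Its conductor satisfies $1\leq s\leq D/(q^4-q)<q+1$. So $D>s^5$, with $D$ arbitrarily large, and $V$ is not on the list of Theorem \ref{main-fin}. This proves (iii). \qed

\end{document}
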